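\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qf}[1]{\langle #1\rangle}
\newenvironment{claim}[1]{\begin{quote}{\bf (#1)}\ \itshape}{\end{quote}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Wrapping rules on smooth K3 manifolds and their quotients}

\vskip 1cm
{\bf ABSTRACT}
\end{center}

\noindent
We show that the brane wrapping rules, known so far for tori and toroidal orbifolds, hold for the Type IIA string on every smooth K3, as conjectured by Bergshoeff, Condeescu, Pradisi and Riccioni. For an arbitrary Ricci-flat metric we find six calibrated tori with the intersection numbers of the coordinate two-tori of $T^4$. They account for all 106 independent single 1/2-BPS branes, and two such sets give every quantized single-brane charge up to duality and rescaling. We then consider the free quotients $(K3\times T^n)/G$, $n\le3$, with sixteen supercharges. The rules hold for nine of the thirteen non-trivial groups and fail for the other four, for which we give the correct counting. Finally, we extend the rules to all eight families of Calabi-Yau threefolds covered by $K3\times T^2$, again for every Ricci-flat K\"ahler metric.

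\tableofcontents

\section{Introduction}

The spectrum of BPS branes is non-perturbative information that can be read from the low-energy limit of a string vacuum, and for this reason it is a basic test of string dualities \cite{HT}. For the Type II theories on a torus the 1/2-BPS branes have been classified, including those with two, one or no transverse directions \cite{orbits}. They are labelled by the exponent $\alpha$ in the scaling $T\sim g_S^{\alpha}$ of the tension. The single branes are selected by the ``light-cone rule'', which keeps the components of the charges along mutually orthogonal light-like directions of the T-duality group.

There are more such branes than ordinary dimensional reduction produces. Their number is recovered from ten dimensions by the ``wrapping rules'' \cite{rules,orbits}, according to which each compact direction contributes a factor
\begin{equation}
\begin{array}{c|ccccc}
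\alpha & 0&-1&-2&-3&-4\\ \hline
\text{wrapped} & 2&1&1&2&2\\
\text{unwrapped} & 1&1&2&2&-
\end{array}
\label{rules}
\end{equation}
The last two columns refer to the S-duals of the D7 and D9-branes. These exist only in Type IIB and carry an overall factor $1/2$.

In \cite{BR12} the rules were applied to the six bulk 2-cycles of $T^4/\Z_2$, and the result agreed with the duality between Type IIA on K3 and the Heterotic string on $T^4$. In \cite{BCPR} they were extended to all the orbifolds $T^4/\Z_N$, replacing the bulk cycles by a light-like basis of a sublattice $\Gamma^{3,3}\subset\Gamma^{3,19}$. This gave 98 of the 106 independent single branes, and it was conjectured that the construction works on any smooth K3. Later, the branes with $\alpha\ge-3$ were obtained for the reductions of these orbifolds on $T^n$ and for $T^6/(\Z_2\times\Z_2)$ \cite{PR}, using the classification of \cite{BRR} in the latter case. In \cite{BR17} all the branes on $(T^4/\Z_2)\times T^n$ were obtained, by allowing exotic branes as ten-dimensional starting points. In all these works the Type II cycles are those of a toroidal orbifold.

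The aim of this paper is to remove this restriction. The sublattice $\Gamma^{3,3}$ exists on any K3, but its light-like vectors need not be the classes of supersymmetric tori. Filip \cite{Filip} showed that every primitive light-like class is such a class when the metric is generic. His assumption excludes, for instance, all the Ricci-flat K\"ahler metrics on an elliptic K3 with a section, and there the conclusion is false. Moreover, a smooth K3 has no continuous isometries, so one has to explain what becomes of the Kaluza-Klein (KK) monopoles that cause the doubling at $\alpha=-2$.

We prove that, for every Ricci-flat metric, every $\Gamma^{3,3}$ has a light-like basis consisting of six smooth calibrated tori. The rules on these tori give all the 106 branes, starting only from branes of the ten-dimensional theories. This settles the conjecture of \cite{BCPR}. The method also applies to smooth quotients of $K3\times T^n$, and it shows why the rules work. If the K3 factor contributes $b$ light-like tori, the light-cone rule gives $b(b+2)/2$ defect NS branes, while \eqref{rules} gives $4b$. These agree for $b=6$. We find that $b=6$ for nine of the thirteen groups that preserve sixteen supercharges, and $b=2$ for $\Z_7$, $\Z_8$, $\Z_2\times\Z_6$ and $\Z_4\times\Z_4$. We also construct the cycles required by the rules on all the Calabi-Yau threefolds covered by $K3\times T^2$.

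As in \cite{BCPR}, we take the light-cone rule as the definition of a single brane, and the wrapping rules are statements about cycles and charges. We do not construct the exotic branes as states of the quantum theory.

The paper is organized as follows. In section 2 we review the single-brane charges in six dimensions and determine their duality orbits. In section 3 we construct the six tori, derive the wrapping rules and identify the KK monopoles. Section 4 deals with the quotients, first with sixteen supercharges and then with eight. Section 5 contains our conclusions.

\section{Half-maximal branes and light-like frames}

In this section we fix the list of branes that the wrapping rules have to reproduce. We denote by $X$ a K3 manifold and by $\Lambda\simeq\Gamma^{3,19}$ its second cohomology lattice, which we identify with the homology. We write $U=\Gamma^{1,1}$, and $K(n)$ for the lattice $K$ with its form multiplied by $n$. A null sublattice is one on which the form vanishes identically, and a root of $\Lambda$ is a vector of norm $-2$.

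\subsection{Single-brane charges}

The charges of Type IIA on $X$ are tensors of the lattice
\begin{equation}
\Gamma=H^0(X,\Z)\oplus\Lambda\oplus H^4(X,\Z)\simeq\Gamma^{4,20}\ ,\qquad (r,c,s)^2=c^2-2rs\ .
\end{equation}
The $B$-field affects the tensions but not this lattice, and it will play no role. The single branes \cite{BR12,BCPR} are listed in Table \ref{charges}, where the vectors $u_i$ must span a null subspace. Apart from the two strings, $-\alpha$ is the number of vectors in the charge.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
charge & $p$ & $\alpha$ & number\\ \hline\hline
singlet & 1 & $0,\ -2$ & $1+1$\\
$u$ & $0,\ 2,\ 4$ & $-1$ & $8+8+8$\\
$u_1\wedge u_2$ & 3 & $-2$ & 24\\
$u\otimes u$ & 5 & $-2$ & 8\\
$u_1\wedge u_2\wedge u_3$ & 4 & $-3$ & 32\\
$u_1\wedge u_2\wedge u_3\wedge u_4$ & 5 & $-4$ & 16\\ \hline
\end{tabular}
\caption{\sl\footnotesize The 106 independent single $p$-branes of Type IIA on K3.}
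\label{charges}
\end{table}

The last column refers to a {\it frame}, by which we mean vectors $e_i,f_i\in\Gamma$, $i=1,\dots,4$, with
\begin{equation}
e_i\cdot e_j=f_i\cdot f_j=0\ ,\qquad e_i\cdot f_j=\delta_{ij}\ .\label{frame}
\end{equation}
The independent branes are those whose $u_i$ belong to the frame. With $d$ hyperbolic planes, the number of antisymmetric charges with $k$ indices is
\begin{equation}
\nu_k=2^k\binom{d}{k}\ .\label{nu}
\end{equation}

\subsection{Duality orbits}

A quantized charge is a rational tensor. Up to a factor, its $u_i$ can then be taken to be a basis of a primitive null sublattice $L\subset\Gamma$. Recall \cite{Serre} that an indefinite even unimodular lattice is determined by its signature, and that the negative definite ones of rank 16 are $E_8(-1)^{\oplus2}$ and $D_{16}^+(-1)$. These standard facts have the following consequence.

\begin{claim}{A}
Let $F$ and $F'$ be frames with orthogonal complements $E_8(-1)^{\oplus 2}$ and $D_{16}^+(-1)$. For $\alpha\ge-3$, every quantized single-brane charge is mapped by ${\rm SO}(4,20;\Z)$ to a multiple of a charge of $F$. For $\alpha=-4$ there are exactly two orbits up to rescaling, represented by $F$ and $F'$.
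\end{claim}

Indeed, since $\Gamma$ is unimodular and $L$ is primitive, there are $w_j\in\Gamma$ with $u_i\cdot w_j=\delta_{ij}$. The vectors
\begin{equation}
u_j'=w_j-\tfrac12w_j^2\,u_j-\sum_{i<j}(w_i\cdot w_j)\,u_i
\end{equation}
are integral, null, mutually orthogonal and dual to the $u_i$. Hence $\Gamma=U^{\oplus k}\oplus K$, where $k$ is the rank of $L$ and $K\simeq L^\perp/L$ is even unimodular of signature $(4-k,20-k)$. For $k\le3$ the lattice $K$ is unique, so an isometry of $\Gamma$ takes $u_i$ to $e_i$. For $k=4$ there are two possibilities, which no isometry can relate. In all cases $K$ contains a vector of norm $-2$, and the reflection in it can be used to fix the determinant.

\section{Smooth K3 and wrapping rules}

We now fix an arbitrary Ricci-flat metric on $X$. We first recall when a light-like class is a supersymmetric torus, and then show that six such classes can be arranged as on $T^4$. Finally, we wrap the branes on them.

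\subsection{Calibrated tori}

The self-dual harmonic forms span a positive three-plane $\Pi\subset\Lambda_\R$. We write $x=x_++x_-$ with $x_+\in\Pi$ and $x_-\in\Pi^\perp$. If $f\ne0$ is null then $f_+\neq0$, and the metric is K\"ahler for a unique complex structure $I_f$ whose K\"ahler class is a positive multiple of $f_+$. A class $x$ is of type $(1,1)$ for $I_f$ exactly when $x_+\in\R f_+$. A surface in the class $f$ is calibrated by a parallel self-dual form exactly when it is holomorphic for $I_f$ \cite{Aspinwall}.

We call $f$ a {\it torus class} if it contains a smooth calibrated torus. The classical description of elliptic pencils on K3 \cite{PSS,Huybrechts} takes the following form.

\begin{claim}{B}
A primitive null class $f$ is a torus class if and only if there is no root $\delta$ with
\begin{equation}
\delta_+=t f_+\ ,\qquad t>0\ ,\qquad \delta\cdot f<0\ .\label{obstruction}
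\end{equation}
In that case $f$ is the fibre class of an elliptic fibration of $(X,I_f)$.
\end{claim}

We recall the argument, since $(X,I_f)$ need not be algebraic. By Riemann-Roch, a root with $\delta_+=tf_+$ and $t>0$ is effective. An irreducible curve of square zero meets every effective class non-negatively, so a torus class has no root \eqref{obstruction}.

Conversely, suppose there is no such root. An irreducible curve $C$ has either $C^2=-2$ or $C^2\geq0$. In the first case $f\cdot C\ge0$ by assumption. In the second the same holds because $f$ and $C$ lie in the closed forward cone of the Lorentzian space $H^{1,1}$. Thus $f$ is nef, that is, non-negative on all curves. Riemann-Roch gives $h^0(f)\ge2$, and we split $f=F_1+F_0$ into its moving and fixed parts. The two non-negative numbers $f\cdot F_1$ and $f\cdot F_0$ add up to zero, and $F_1^2\ge0$. Hence $F_1=cf$, with $0<c\le1$ by comparing areas. Primitivity gives $c=1$ and $F_0=0$. Since $f^2=0$ there are no base points. We obtain a fibration, whose connected fibres have class $f$, again by primitivity, and genus one by adjunction.

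The obstruction does occur. On an elliptic K3 with fibre $e$ and section $\sigma$, the classes $e$ and $f=e+\sigma$ are a light-like basis of $U$. For every Ricci-flat K\"ahler metric $\delta=\sigma$ satisfies \eqref{obstruction}, so $f$ is not a torus class. The conjecture of \cite{BCPR} therefore requires a choice of basis that depends on the metric.

\subsection{A basis of six tori}

There can be infinitely many roots of type $(1,1)$, and they change with $f$. The main point is that they can be controlled if $f$ moves inside a null sublattice.

\begin{claim}{C}
Let $L\subset\Lambda$ be a primitive null sublattice. The primitive vectors of $L$ that are not torus classes lie in a finite union of affine hyperplanes of $L_\R$.
\end{claim}

Let $f\in L$ be primitive and let $\delta$ satisfy \eqref{obstruction}. We write
\begin{equation}
\delta=tf+v\ ,\qquad v\in\Pi^\perp\ ,\qquad m=-f\cdot\delta=-f\cdot v\ ,
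\end{equation}
so that $m$ is a positive integer. Squaring the first equation gives
\begin{equation}
0\le-v^2=2-2tm<2\ .\label{bound}
\end{equation}
The projection $\Lambda_\R\to\Lambda_\R/L_\R$ is injective on $\Pi^\perp$, because $\Pi^\perp$ is negative definite and $L_\R$ is null. It sends $v$ to the image of $\delta$, which belongs to the lattice $\Lambda/L$. The vectors $v$ therefore lie in a discrete subset of $\Pi^\perp$. By \eqref{bound}, only finitely many of them occur as $f$ varies in $L$.

Fix one of these $v$, and one solution $\delta_0=t_0f_0+v$. For any other solution $\delta=tf+v$ we have
\begin{equation}
tf-t_0f_0=\delta-\delta_0\in\Lambda\cap L_\R=L\ .\label{difference}
\end{equation}
If every such $f$ is proportional to $f_0$, then $f=\pm f_0$ and $f\cdot v$ takes finitely many values. Otherwise, \eqref{difference} for one independent $f$ shows that $t_0$ is rational. Let $q$ be its denominator. Then every solution has $qtf\in L$, so $qt$ is a positive integer because $f$ is primitive. Now \eqref{bound} gives $m\le1/t\le q$, and again $f\cdot v$ takes finitely many values. The linear form $x\mapsto x\cdot v$ does not vanish on $L$, since $f_0\cdot v\neq0$. This proves (C).

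We now use the freedom to change basis in two dual null sublattices at once.

\begin{claim}{D}
Let $L,L'\subset\Lambda$ be primitive null sublattices of rank $k\ge2$, with a non-degenerate pairing between them. There are torus classes $e_i\in L$ and $f_i\in L'$, $i=1,\dots,k$, with $e_i\cdot f_j=n_i\delta_{ij}$ and $n_i>0$. If the pairing is unimodular, they are bases of $L$ and $L'$, and $n_i=1$.
\end{claim}

Start from any basis $e_i$ of $L$, and let $f_i$ be the primitive vectors of $L'$ along the dual basis. The group ${\rm SL}(k,\Z)$ acts on $L$, and it acts on $L'_\Q$ by the inverse transpose, preserving the pairing. The elements $\gamma$ that preserve $L'$ form a subgroup of finite index. For these, the $2k$ vectors $\gamma e_i$ and $\gamma f_i$ are primitive.

By (C), they are all torus classes unless $\gamma$ satisfies one of finitely many equations
\begin{equation}
\ell(\gamma e_i)=c\qquad\text{or}\qquad\ell'(\gamma f_i)=c'\ ,
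\end{equation}
with $\ell$ and $\ell'$ non-zero linear forms. These are polynomial equations on ${\rm SL}(k,\R)$. None holds identically, because for $k\ge2$ this group is transitive on non-zero vectors. The group is irreducible as an algebraic variety, and the subgroups of finite index of ${\rm SL}(k,\Z)$ are Zariski dense in it. Hence some $\gamma$ violates all the equations, which proves (D).

For $k=3$ we conclude that {\it every sublattice $\Gamma^{3,3}\subset\Lambda$ has a light-like basis of six calibrated tori, for every Ricci-flat metric}. Every primitive null vector lies in some $\Gamma^{3,3}$, by the argument of subsection 2.2, and null vectors generate $\Lambda$. It follows that every D2 charge is an integral combination of calibrated tori.

The connection with \cite{BCPR} is as follows. The proof of (C) uses only the plane $\Pi$, so at an orbifold point it still gives six classes free of the obstruction \eqref{obstruction}. The reflections in the collapsed cycles preserve this property, and they bring each class to a nef class of the resolution. Each class is then a torus plus collapsed cycles, as for the fractional branes of that paper.

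\subsection{Branes and wrapping rules}

We complete the six tori $e_i,f_i$, $i=1,2,3$, to a frame by adding the D4 charge\footnote{This is the D4-brane with its curvature-induced D0 charge cancelled. The Mukai vector $(1,0,1)$ of the trivial bundle is not null.} $e_4=(1,0,0)$ and the D0 charge $f_4=(0,0,-1)$. We label the eight vectors by the even subsets of $\{1,2,3,4\}$:
\begin{equation}
\begin{array}{c|cccccccc}
 & e_1&e_2&e_3&e_4&f_1&f_2&f_3&f_4\\ \hline
S & 14&24&34&1234&23&13&12&\emptyset
\end{array}\label{labels}
\end{equation}
Two of them have non-zero product exactly when the subsets are complementary, as for the even cycles of $T^4$.

To a charge built from $k=-\alpha$ frame vectors we associate the integers $m_1,\dots,m_4$, where $m_i$ counts how many of the $k$ subsets contain $i$. On a torus, a brane with tension $g_S^\alpha\prod_iR_i^{m_i}$ is sent by a T-duality along $i$ to the one with $m_i\to k-m_i$. This is the origin of the doubling \cite{LRR,BR17}. In these variables the rules \eqref{rules} are the list of allowed values
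\begin{equation}
\begin{array}{c|cccc}
\alpha &-1&-2&-3&-4\\ \hline
\text{wrapped} & 1&1&1,2&1,3\\
\text{unwrapped} & 0&0,2&0,3&-
\end{array}\label{mrules}
\end{equation}
As in \cite{BCPR}, the three wrapped directions of the Type IIB 7-brane form a formal odd cycle, which here is just a subset of the four labels.

Consider the group generated by the permutations of the four labels and by the symmetric differences with even subsets. It permutes the frame vectors and preserves complementarity. On the $m_i$ it acts by permutations and by an even number of flips $m_i\to k-m_i$. Table \ref{wrap} shows one charge of each kind and the size of the orbit of its $m$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|l|}
\hline
$\alpha$ & subsets & $m$ & orbit & origin\\ \hline\hline
$-1$ & $\emptyset$ & $(0,0,0,0)$ & $1+6+1$ & D-branes on a point, a torus or $X$\\
$-2$ & $\emptyset,12$ & $(1,1,0,0)$ & $6\cdot2^2$ & NS5 on a torus\\
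$-2$ & $\emptyset,\emptyset$ & $(0,0,0,0)$ & $\frac12\cdot2^4$ & unwrapped NS5\\
$-3$ & $\emptyset,12,13$ & $(2,1,1,0)$ & $\frac12\cdot4\cdot2^4$ & 7-brane\\
$-4$ & $\emptyset,12,13,14$ & $(3,1,1,1)$ & $\frac12\cdot2^4$ & 9-brane\\
$-4$ & $\emptyset,12,13,23$ & $(2,2,2,0)$ & $8$ & 9-brane, after $e_1\leftrightarrow f_1$\\ \hline
\end{tabular}
\caption{\sl\footnotesize The charges of a frame and their ten-dimensional origin. The first row applies to $p=0,2,4$.}
\label{wrap}
\end{table}

The map from charges to $m$ commutes with the group, and the sizes of the orbits add up to the numbers of Table \ref{charges}. It is therefore a bijection onto these orbits. The first five orbits are those prescribed by \eqref{mrules}. In each case the factor $1/2$ comes from the evenness of the number of flips, including the one that was imposed on the unwrapped NS5-brane in \cite{BCPR}. The two singlets are the unwrapped fundamental string and the NS5-brane on $X$, which do not double.

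The last row contains the eight branes that were left out in \cite{BCPR} and were traced to an exotic brane in \cite{BR17}. By \eqref{labels}, $m_4$ is the number of $e$'s in the charge. It is odd in the fifth orbit and even in the sixth. An $\alpha=-4$ charge contains exactly one of $e_1$ and $f_1$, so the exchange $e_1\leftrightarrow f_1$ swaps the two orbits. This exchange relabels the same six tori and preserves \eqref{frame}. Thus the missing branes also come from the wrapped 9-brane.

Finally, $\Lambda$ can be written both as $\Gamma^{3,3}\oplus E_8(-1)^{\oplus2}$ and as $\Gamma^{3,3}\oplus D_{16}^+(-1)$. Applying (D) to the two decompositions gives frames $F$ and $F'$ as in (A). We have obtained our main result.

\begin{claim}{E}
For every Ricci-flat metric on K3 there are six smooth calibrated tori spanning $\Gamma^{3,3}$. The wrapping rules on them, with the two labellings above, give all the 106 branes of Table \ref{charges}. Two such sets of tori give all the quantized single-brane charges up to duality and rescaling, and one set is not enough.
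\end{claim}

\subsection{Kaluza-Klein monopoles without isometries}

Let us see what the doubling of the NS5-brane means on a smooth K3. The charge of a defect brane is its monodromy \cite{dBS}. For $u\wedge u'$ this is
\begin{equation}
T=1+{\cal N}\ ,\qquad {\cal N}z=(z\cdot u')\,u-(z\cdot u)\,u'\ ,\qquad{\cal N}^2=0\ .
\end{equation}
The 24 charges split as $6+12+6$. For $u=f_4$, $T$ shifts the $B$-field by the class of a torus, and we have an NS5-brane on that torus. For $u=e_4$, $T$ moves the class of a point, and the brane is non-geometric. In the other twelve cases $u$ and $u'$ are orthogonal tori, and $T$ is the monodromy of a Type II degeneration of K3 (see {\it e.g.} \cite{BW}). These are the KK monopoles.

Each of them passes through the given metric. Choose a basis $x,y$ of the real span of $u,u'$, with $x_+,y_+$ orthonormal and $u\wedge u'=a\,x\wedge y$, $a>0$. Let $\tilde x=x_+-x_-$ and $\tilde y=y_+-y_-$. The only non-zero products among these four vectors are $x\cdot\tilde x=y\cdot\tilde y=2$. They are orthogonal to the unit vector $\omega\in\Pi$ normal to $x_+$ and $y_+$. The period
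\begin{equation}
\Omega(\tau)=\tfrac12(\tilde x-i\tilde y)-ia\tau\,(x-iy)
\end{equation}
then satisfies
\begin{equation}
\Omega^2=0\ ,\qquad\Omega\cdot\overline\Omega=4a\,{\rm Im}\,\tau\ ,\qquad\Omega(\tau+1)=T\,\Omega(\tau)\ .
\end{equation}
For ${\rm Im}\,\tau>0$ the vectors ${\rm Re}\,\Omega$, ${\rm Im}\,\Omega$ and $\omega$ span a positive three-plane. It defines a Ricci-flat metric of the given volume, which is smooth unless the plane is orthogonal to a root \cite{Aspinwall}. At $\tau=i/2a$ this plane is $\Pi$.

Setting $\tau=\frac{1}{2\pi i}\log(z/z_0)$, with $z$ the transverse coordinate, gives a local stringy cosmic string solution \cite{GSVY} of the six-dimensional supergravity. Indeed, ${\rm SO}(4,20;\R)$ is transitive on the pairs made of a point of moduli space and a null two-plane, so this configuration is an image of the smeared KK monopole of a torus. The monopole therefore needs two orthogonal light-like classes, and no isometry.

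\section{Quotients of $K3\times T^n$ and wrapping rules}

In this section we consider smooth manifolds $Y=(X\times T^n)/G$, with $G$ a finite group of isometries acting freely. The massless fields are the $G$-invariant ones. The question is then how many light-like directions survive, and whether they are still tori.

\subsection{Sixteen supercharges}

Let $G$ act faithfully on $X$ preserving the three parallel two-forms, and faithfully on $T^n$ by translations, with $1\le n\le3$ \cite{CL}. Then $G$ is abelian with at most $n$ generators. By Nikulin's classification \cite{Nikulin}, there are thirteen such non-trivial groups. They are listed in Table \ref{groups}, together with the orders $k_j$ of the $A_{k_j-1}$ singularities of $X/G$. Let $\Lambda^G$ be the invariant lattice, and let $w$ be the largest rank of a null sublattice in it.

\begin{claim}{F}
For every $G$-invariant Ricci-flat metric, $\Lambda^G$ contains $b=2w$ torus classes that form $w$ orthogonal hyperbolic planes over $\Q$. The wrapping rules fail for $G=\Z_7,\ \Z_8,\ \Z_2\times\Z_6,\ \Z_4\times\Z_4$, where $b=2$. In all the other cases $b=6$, and they hold as on $(T^4/\Z_2)\times T^n$.
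\end{claim}

The lattices $\Lambda^G$ are known \cite{Nikulin,GS}, but $w$ can be computed in a few lines. Up to a factor $|G|$ in the form, $\Lambda^G_\Q$ is the orthogonal complement of $\bigoplus_jA_{k_j-1}(-1)$ in the cohomology of the K3 that resolves $X/G$. We work in the Witt group of $\Q$, that is, modulo hyperbolic planes, and write $\qf{a}$ for the form $ax^2$. The K3 lattice has class $-16\qf1$, and $A_{k-1}\oplus\qf{k}$ has finite index in $\Z^k$. The complement thus has class
\begin{equation}
\Big(\sum_jk_j-16\Big)\qf1-\sum_j\qf{k_j}\ .\label{witt}
\end{equation}
We simplify it using $\qf{ac^2}=\qf a$, $2\qf{2a}=2\qf a$ and, for $a>0$, the four-square identity $4\qf a=4\qf1$. The results are in Table \ref{groups}. Each is a definite form, so $2w$ is the rank of $\Lambda^G$ minus the rank of that form, and $w$ is the same over $\Q$ and over $\R$.

\begin{table}[h]
\centering
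\begin{tabular}{|c|c|c|c|c|}
\hline
$G$ & orders $k_j$ & rank $\Lambda^G$ & class \eqref{witt} & $w$\\ \hline\hline
$\Z_2$ & $2^8$ & 14 & $8\qf{-1}$ & 3\\
$\Z_3$ & $3^6$ & 10 & $2\qf{-1}+2\qf{-3}$ & 3\\
$\Z_4$ & $4^4\,2^2$ & 8 & $2\qf{-1}$ & 3\\
$\Z_5$ & $5^4$ & 6 & 0 & 3\\
$\Z_6$ & $6^2\,3^2\,2^2$ & 6 & 0 & 3\\
$\Z_2^2$ & $2^{12}$ & 10 & $4\qf{-1}$ & 3\\
$\Z_2^3$ & $2^{14}$ & 8 & $2\qf{-1}$ & 3\\
$\Z_2\times\Z_4$ & $4^4\,2^4$ & 6 & 0 & 3\\
$\Z_3^2$ & $3^8$ & 6 & 0 & 3\\ \hline
$\Z_7$ & $7^3$ & 4 & $\qf1+\qf7$ & 1\\
$\Z_8$ & $8^2\,4\,2$ & 4 & $\qf1+\qf2$ & 1\\
$\Z_2\times\Z_6$ & $6^3\,2^3$ & 4 & $\qf2+\qf6$ & 1\\
$\Z_4^2$ & $4^6$ & 4 & $2\qf1$ & 1\\ \hline
\end{tabular}
\caption{\sl\footnotesize The number $w$ of hyperbolic planes in $\Lambda^G_\Q$. In the second column the exponents are multiplicities.}
\label{groups}
\end{table}

For $w=3$ the six tori are given by (D), with $L,L'\subset\Lambda^G$. For $w=1$, take a primitive null $f\in\Lambda^G$. Its orbit under the reflections in the roots of type $(1,1)$ for $I_f$ contains a unique nef class \cite[ch.~8]{Huybrechts}. (If $(X,I_f)$ is not algebraic, all these roots are orthogonal to $f$.) By uniqueness this torus class is $G$-invariant, and its projection on $\Pi$ is parallel to $f_+$. There are infinitely many rational null lines. Since $\Lambda^G$ has signature $(3,1)$, at most two of them project to the same line of $\Pi$. We thus obtain two independent torus classes, and their product is non-zero because $w=1$.

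We now count the branes. The potentials are tensors of $V_X\oplus V_0$, with additional ${\rm SL}(2,\R)$ indices for $n=2$. Here $V_X=(U\oplus\Lambda^G)_\R$, and $V_0$ is the sum of $1,2,4$ hyperbolic planes for $n=1,2,3$. The value of $\alpha$ of a component is fixed by the potential and by its $V_0$ indices \cite[sect.~2]{PR}. The light-cone rule therefore sees $X$ and $G$ only through the number $w+1$ of hyperbolic planes of $V_X$.

For $w=3$, and also for trivial $G$, the labelling \eqref{labels} identifies the single branes with those of $(T^4/\Z_2)\times T^n$, preserving $p$ and $\alpha$. The countings of \cite{PR,BR17} then hold on $Y$, with the six tori in place of the bulk cycles.

For general $w$, a set of $k$ antisymmetric $V_X$ indices contributes, by \eqref{nu},
\begin{equation}
\nu_k=\frac{(b+2)\,b\,(b-2)\cdots(b+4-2k)}{k!}\ .\label{corrected}
\end{equation}
There are $2^{n-1}\nu_1=2^{n-1}(b+2)$ D-particles. This is what the $\alpha=-1$ rule gives on $b$ tori, so no other value of $b$ can be used. The defect branes lie in the adjoint representation. Those with $\alpha=-2$ are the $\nu_2$ components in $\Lambda^2V_X$, together with $0,4,12$ components without $V_X$ indices for $n=1,2,3$. On the other hand, an NS5-brane gives a defect brane by wrapping $C\times T^n$, with $C$ one of the tori, or $X\times T^{n-2}$. In both cases two directions are unwrapped. The two countings are
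\begin{equation}
\text{light-cone rule:}\ \ \frac{b(b+2)}2+4\binom n2\ ,\qquad\text{wrapping rules:}\ \ 4b+4\binom n2\ .
\end{equation}
They agree for $b=6$ and disagree for $b=2$, which completes the proof of (F). The disagreement involves only the vectors and the duals of the scalars, so it does not depend on the classification of the higher forms.

For instance, on $(K3\times S^1)/\Z_7$ there are four $\alpha=-2$ membranes instead of eight. The reason is seen from subsection 3.4. The $\nu_2$ branes consist of $b$ NS5-branes, $b$ non-geometric branes and $b(b-2)/2$ KK monopoles. For $b=2$ there is no pair of orthogonal tori, and the monopoles are absent. The correct counting for the four exceptional groups is given by \eqref{corrected}, which replaces $(\nu_1,\dots,\nu_4)=(8,24,32,16)$ by $(4,4,0,0)$.

\subsection{Calabi-Yau threefolds}

The Calabi-Yau threefolds with an unramified Galois cover $X\times E$, with $E$ an elliptic curve, are said to be of type K. They form eight families \cite{OS,HK}. One has $G=H\rtimes\langle\iota\rangle$, where $H$ preserves the holomorphic two-form $\Omega$ of $X$ and translates $E$. The elements outside $H$ are involutions that act on $X$ without fixed points and reverse $\Omega$ and the holomorphic one-form of $E$. For trivial $H$ this is the Enriques threefold of \cite{FHSV}.

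Let $M$ and $N$ be the $\iota$-even and $\iota$-odd parts of $\Lambda^H$, and let $\rho$ be the rank of $M$. Then $N$ has signature $(2,\rho)$, and $M=(U\oplus K)(2)$. Table \ref{typeK} gives these lattices, as determined by Hashimoto and Kanazawa \cite{HK}. From the same paper we shall need
\begin{equation}
\Lambda^{\Z_2\times\Z_2}=U\oplus U(2)^{\oplus2}\oplus D_4(-2)\ ,\qquad
\Lambda^{\Z_2\times\Z_4}=U(2)\oplus\qf4^{\oplus2}\oplus\qf{-4}^{\oplus2}\ .\label{inv}
\end{equation}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$H$ & $\rho$ & $K$ & $N$\\ \hline\hline
$1$ & 10 & $E_8(-1)$ & $U\oplus U(2)\oplus E_8(-2)$\\
$\Z_2$ & 6 & $D_4(-1)$ & $U(2)^{\oplus2}\oplus D_4(-2)$\\
$\Z_3$ & 4 & $A_2(-1)$ & $U(3)\oplus U(6)\oplus A_2(-2)$\\
$\Z_2\times\Z_2$ & 4 & $A_1(-1)^{\oplus2}$ & $U(2)^{\oplus2}\oplus\qf{-4}^{\oplus2}$\\
$\Z_4$ & 3 & $A_1(-1)$ & $U(4)^{\oplus2}\oplus\qf{-4}$\\
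$\Z_5$ & 2 & 0 & $U(5)\oplus U(10)$\\
$\Z_6$ & 2 & 0 & $U(6)^{\oplus2}$\\
$\Z_2\times\Z_4$ & 2 & 0 & $U(4)\oplus\qf4\oplus\qf{-4}$\\ \hline
\end{tabular}
\caption{\sl\footnotesize The lattices of the Calabi-Yau threefolds of type K.}
\label{typeK}
\end{table}

\begin{claim}{G}
Let $Y$ be of type K, with any complex structure and any Ricci-flat K\"ahler metric. Then $Y$ contains three holomorphic 2-cycles, three holomorphic 4-cycles and eight special Lagrangian 3-cycles, which are images of smooth submanifolds of $X\times E$. Up to normalization they intersect like the untwisted cycles of $T^6/(\Z_2\times\Z_2)$, and the wrapping rules hold on them as on that orbifold.
\end{claim}

By the uniqueness in Yau's theorem, the metric lifts to a product on $X\times E$. The K\"ahler class of $X$ lies in $M_\R$, while $\Omega$ lies in $N\otimes\mathbb{C}$. Table \ref{typeK} shows that $N_\Q$ contains two orthogonal hyperbolic planes, so (D) with $k=2$ gives four torus classes in $N$. Their projections on $\Pi$ lie in the plane of ${\rm Re}\,\Omega$ and ${\rm Im}\,\Omega$, so the tori are special Lagrangian. Their products with two independent straight circles of $E$ are eight special Lagrangian three-tori with $G$-invariant classes. Each has non-zero intersection number with exactly one other. Single fibrations of this kind were constructed in \cite{GW,HK}.

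For the even cycles we need two torus classes $e,f\in M$ with $e\cdot f=2$. The 2-cycles are then $e$, $f$ and $E$, and the 4-cycles are $e\times E$, $f\times E$ and $X$. Here (C) does not help, because the null sublattices of $M$ have rank one, and we argue directly.

Call a {\it pair} two null vectors $e,f\in M$ in the closed forward cone with $e\cdot f=2$. They are primitive, since all the products in $M$ are even. Call the difference $s=f-e$ {\it nodal} if $s=\delta+\iota\delta$ for an $H$-invariant root $\delta$ of type $(1,1)$. We show first that a pair with non-nodal difference can be made nef, and then that such a pair exists.

For the first step, add to $e+f$ a small $G$-invariant K\"ahler class, so that the sum is orthogonal to no root of type $(1,1)$. There is a unique element of the reflection group of these roots that takes the sum to the K\"ahler cone \cite[ch.~8]{Huybrechts}. By uniqueness it commutes with $G$, so it preserves pairs and nodality. We may thus assume that $e+f$ is nef.

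Suppose that $f\cdot C=-m<0$ for a smooth rational curve $C$. Then $e\cdot C\ge m$. An involution without fixed points cannot preserve $C$, so the stabilizer of $C$ lies in $H$, and its orbit has $l\ge2$ elements. Let $\Sigma\in M$ be their sum. Distinct curves meet non-negatively, and the complement of $e,f$ in $M$ is negative definite. Hence
\begin{equation}
-2l\ \le\ \Sigma^2\ \le\ (e\cdot\Sigma)(f\cdot\Sigma)=-l^2m\,(e\cdot C)\ .
\end{equation}
This forces $l=2$, $m=e\cdot C=1$ and $\Sigma=f-e$. The stabilizer of $C$ is then $H$, and $f-e$ is nodal. The same applies to $e$. If the difference is not nodal, $e$ and $f$ are therefore nef, and they are torus classes.

For the second step, associate to a nodal $s$ the vector $s'=\delta-\iota\delta$. It has norm $-4$ and lies in $N\cap H^{1,1}$, which is negative definite of rank at most $\rho$. Moreover $s'\equiv s$ modulo $2\Lambda$. For two nodal vectors,
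\begin{equation}
s_1\cdot s_2+s_1'\cdot s_2'=4\,\delta_1\cdot\delta_2\ ,\qquad s_1\cdot s_2=2\,(\delta_1\cdot\delta_2+\delta_1\cdot\iota\delta_2)\ .\label{nodal}
\end{equation}
After halving the form, the $s'$ are therefore roots of an ADE lattice of rank at most $\rho$. If $s_1'=\pm s_2'$ then $s_1\equiv s_2$ modulo $2M$. So the number of nodal classes in $M/2M$ is at most the number of positive roots of that lattice.

Let now $e,f$ be the standard basis of $U(2)\subset M$. If $\kappa\in K$ has norm $-2j$ in $K$, then $(e,\,f+\kappa+je)$ is a pair with difference $s_\kappa=f+\kappa+(j-1)e$. If $\kappa,\lambda$ are roots of $K$ with product $-1$ in $K$, then $(e+f+\lambda-\kappa,\,e+f+\lambda)$ is a pair with difference $\kappa$. These differences cannot all be nodal:
\begin{itemize}
\item For $H=1$, the $s_\kappa$ give 256 classes in $M/2M$. An ADE lattice of rank at most 10 has at most 123 positive roots.
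\item For $H=\Z_2$, the $s_\kappa$ give 16 classes, their images under $e\leftrightarrow f$ give 12 more, and the roots of $K$ give another 12. An ADE lattice of rank at most 6 has at most 36 positive roots.
\item For $H=\Z_3$, take $s_0$ and a root $\kappa$ of $K$. They are orthogonal and distinct modulo $2M$. By \eqref{nodal}, $s_0'\cdot\kappa'$ is a multiple of 4, and it vanishes because $s_0'\ne\pm\kappa'$. But the form on $N/3N$ has rank one, so two vectors of norm $-4$ cannot be orthogonal.
\item For $H=\Z_4$ and $H=\Z_2\times\Z_2$, a root $\kappa$ of $K$ gives $s_0\cdot s_\kappa=-2$. In the first case all the products in $N$ are multiples of 4, against the first equation \eqref{nodal}. In the second, a root of the first lattice \eqref{inv} has both $U$ coordinates odd. Any two roots then have even product, against the second equation \eqref{nodal}.
\item For $H=\Z_5$ and $H=\Z_6$, $N$ has no vector of norm $-4$. For $H=\Z_2\times\Z_4$, the second lattice \eqref{inv} has no roots.
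\end{itemize}
This establishes the existence of the cycles.

The classical four-dimensional supergravity has symmetry
\begin{equation}
{\rm SL}(2,\R)\times{\rm SO}(2,\rho)\times{\rm SO}(4,\rho+2)\ ,
\end{equation}
where the orthogonal groups act on $U\oplus M$ and $U^{\oplus2}\oplus N$. The cycles we have found supply all the two and four hyperbolic planes of these spaces. The light-cone rule for this class of theories \cite{BRR} depends only on those planes. It was shown in \cite{PR} that its branes with $\alpha\ge-3$ are reproduced by the wrapping rules on the untwisted cycles of $T^6/(\Z_2\times\Z_2)$, with the T-dual images of the orbifold suitably weighted. Matching the hyperbolic planes carries this counting over to $Y$, and proves (G).

As a check, the particles are ${\rm SL}(2,\R)$ doublets and vectors of $U\oplus M$. There are $2\cdot4=8$ of them, which are the D-branes on the $1+3+3+1$ even cycles. The strings are the $2+4+24$ long restricted roots of the symmetry group. Decomposing with respect to the axion-dilaton ${\rm SL}(2,\R)$ inside ${\rm SO}(4,\rho+2)$, one finds $1,8,12,8,1$ strings for $\alpha=0,-1,-2,-3,-4$. The eight with $\alpha=-1$ are the D4-branes on the special Lagrangian tori. The twelve with $\alpha=-2$ are the NS5-branes on the three 4-cycles, doubled twice.

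\section{Conclusions}

We have shown that the wrapping rules do not require an orbifold limit of K3. Every Ricci-flat metric has six calibrated tori that play the role of the coordinate tori of $T^4$, and the rules on them give all the single branes of the six-dimensional theory. The KK monopoles are replaced by Type II degenerations, one for each pair of orthogonal tori. The same construction gives the rules on $K3\times T^n$, on nine of its thirteen classes of quotients with sixteen supercharges, and on all the Calabi-Yau threefolds of type K.

The four exceptional quotients show that the rules are not universal. Each wrapped NS5-brane is accompanied by one non-geometric brane and $(b-2)/2$ monopoles, and this amounts to doubling twice only when $b=6$.

Two questions remain open. The branes with $\alpha=-3$ and $\alpha=-4$ have been obtained as charges, and the odd cycles of the Type IIB description remain formal. It would be interesting to give them a worldsheet meaning away from the orbifold points. It would also be interesting to reach Calabi-Yau threefolds with holonomy exactly ${\rm SU}(3)$. Our method does not apply there, since it relies on the hyperk\"ahler rotation of the K3 factor.

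\begin{thebibliography}{99}

\bibitem{HT} C.~M.~Hull and P.~K.~Townsend, ``Unity of superstring dualities,'' hep-th/9410167; E.~Witten, ``String theory dynamics in various dimensions,'' hep-th/9503124.

\bibitem{orbits} A.~Kleinschmidt, ``Counting supersymmetric branes,'' arXiv:1109.2025; E.~A.~Bergshoeff, A.~Marrani and F.~Riccioni, ``Brane orbits,'' arXiv:1201.5819.

\bibitem{rules} E.~A.~Bergshoeff and F.~Riccioni, ``Dual doubled geometry,'' arXiv:1106.0212; ``Branes and wrapping rules,'' arXiv:1108.5067.

\bibitem{BR12} E.~A.~Bergshoeff and F.~Riccioni, ``Heterotic wrapping rules,'' arXiv:1210.1422.

\bibitem{BCPR} E.~A.~Bergshoeff, C.~Condeescu, G.~Pradisi and F.~Riccioni, ``Heterotic-Type II duality and wrapping rules,'' arXiv:1311.3578.

\bibitem{PR} G.~Pradisi and F.~Riccioni, ``Non-geometric orbifolds and wrapping rules,'' arXiv:1407.5576.

\bibitem{BRR} E.~A.~Bergshoeff, F.~Riccioni and L.~Romano, ``Towards a classification of branes in theories with eight supercharges,'' arXiv:1402.2557.

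\bibitem{BR17} E.~A.~Bergshoeff and F.~Riccioni, ``Wrapping rules (in) string theory,'' arXiv:1710.00642.

\bibitem{Filip} S.~Filip, ``Counting special Lagrangian fibrations in twistor families of K3 surfaces,'' arXiv:1612.08684.

\bibitem{Serre} J.-P.~Serre, ``A Course in Arithmetic,'' Springer (1973).

\bibitem{Aspinwall} P.~S.~Aspinwall, ``K3 surfaces and string duality,'' hep-th/9611137.

\bibitem{PSS} I.~I.~Piatetski-Shapiro and I.~R.~Shafarevich, ``A Torelli theorem for algebraic surfaces of type K3,'' Math.\ USSR Izv.\ {\bf 5} (1971) 547.

\bibitem{Huybrechts} D.~Huybrechts, ``Lectures on K3 Surfaces,'' Cambridge University Press (2016).

\bibitem{LRR} D.~M.~Lombardo, F.~Riccioni and S.~Risoli, ``$P$ fluxes and exotic branes,'' arXiv:1610.07975.

\bibitem{dBS} J.~de Boer and M.~Shigemori, ``Exotic branes in string theory,'' arXiv:1209.6056.

\bibitem{BW} A.~P.~Braun and T.~Watari, ``Heterotic-Type IIA duality and degenerations of K3 surfaces,'' arXiv:1604.06437.

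\bibitem{GSVY} B.~R.~Greene, A.~D.~Shapere, C.~Vafa and S.-T.~Yau, ``Stringy cosmic strings and noncompact Calabi-Yau manifolds,'' Nucl.\ Phys.\ B {\bf 337} (1990) 1.

\bibitem{CL} S.~Chaudhuri and D.~A.~Lowe, ``Type IIA-heterotic duals with maximal supersymmetry,'' hep-th/9508144.

\bibitem{Nikulin} V.~V.~Nikulin, ``Finite automorphism groups of K\"ahler K3 surfaces,'' Trans.\ Moscow Math.\ Soc.\ {\bf 38} (1980) 71.

\bibitem{GS} A.~Garbagnati and A.~Sarti, ``Elliptic fibrations and symplectic automorphisms on K3 surfaces,'' Comm.\ Algebra {\bf 37} (2009) 3601.

\bibitem{OS} K.~Oguiso and J.~Sakurai, ``Calabi-Yau threefolds of quotient type,'' Asian J.\ Math.\ {\bf 5} (2001) 43.

\bibitem{HK} K.~Hashimoto and A.~Kanazawa, ``Calabi-Yau threefolds of type K (II): Mirror symmetry,'' arXiv:1511.08778.

\bibitem{FHSV} S.~Ferrara, J.~A.~Harvey, A.~Strominger and C.~Vafa, ``Second-quantized mirror symmetry,'' hep-th/9505162.

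\bibitem{GW} M.~Gross and P.~M.~H.~Wilson, ``Mirror symmetry via 3-tori for a class of Calabi-Yau threefolds,'' alg-geom/9608004.

\end{thebibliography}
\end{document}
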